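\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\om}{\Omega}
\newcommand{\gm}{\Gamma}
\def\d{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Partial expansion along a flow]
{Partial expansion of a Lipschitz domain along a flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of the theorem of
  Gopalakrishnan and Qiu that a three-dimensional Lipschitz domain can
  be enlarged across a part of its boundary so that the added piece
  and the enlarged domain are Lipschitz. The added piece is swept out
  by the flow of a smooth vector field. The original theorem requires
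  the curve enclosing the part to be piecewise $C^1$. Our proof does
  not use this, and applies to every Lipschitz dissection.
\end{abstract}

\maketitle

\section{Introduction}

In problems with mixed boundary conditions, one often has a function
on a Lipschitz domain $\om$ that vanishes on a part $\gm$ of the
boundary. It is then useful to continue the function by zero into a
protrusion attached along $\gm$. To apply the usual extension theorems
afterwards, one wants both the protrusion and the enlarged domain to
be Lipschitz. Gopalakrishnan and Qiu~\cite{GQ} showed that this can be
arranged if $\gm$ is enclosed by a piecewise $C^1$ curve.
Licht~\cite{Licht} later attached such a protrusion to weakly Lipschitz
domains. He works with bi-Lipschitz charts, which do not preserve the
property of being a Lipschitz graph, so his result does not replace
theirs.

The proof in~\cite{GQ} moves $\gm$ along straight segments, in the
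directions of a transversal vector field. The resulting map is only
Lipschitz. Hence one must estimate it from below, reparametrize each
new piece of boundary, and examine the edges of the protrusion, with
separate arguments at the smooth points and at the corners of the
curve.

We keep the transversal field, but follow its integral curves instead.
The flow provides \emph{smooth} coordinates in which the protrusion is
\[
  \zeta(y_1,y_2)<y_3<\zeta(y_1,y_2)+t,\qquad y_2<\rho(y_1),
\]
with $\zeta$ and $\rho$ Lipschitz. Two explicit vectors then take care
of all faces and edges of both domains, and $t$ need not be small.
A short convexity lemma shows that such coordinates exist at every
point of the curve. This removes the distinction between smooth points
and corners, and with it the piecewise $C^1$ hypothesis.

Several ingredients are known. The description of Lipschitz graphs by
cones can be found in~\cite{Grisvard,Rockafellar}, and the one by
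sublevel sets in~\cite{CG}. Transversal fields and invariance under
$C^1$ diffeomorphisms are studied in~\cite{HMT}. Flows were used to
move the whole boundary by Verchota~\cite{Verchota} and by Ball and
Zarnescu~\cite{BZ}, who build their field from the convexity of the
set of graph directions. Lemma~\ref{lem:convex} is a version of that
convexity for a surface together with a curve on it; we have not seen
it elsewhere. We prove everything that we use, apart from the inverse
function theorem and the existence of smooth cutoffs and flows.

The next section contains the assumptions and the statement of
Theorem~\ref{thm:expand}. Section~\ref{sec:app} comments on its use,
and Section~\ref{sec:proof} gives the proof.

\section{Partial expansion of a Lipschitz domain}

\subsection{Geometrical assumptions}

We write points of $\RRR^3$ as $x=(x',x_3)$, with $x'=(x_1,x_2)$.

\begin{definition}\label{def:lip}
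  An open set $D\subset\RRR^3$ is a \emph{Lipschitz hypograph near
  $p\in\d D$ in the direction $u$} if there are orthonormal
  coordinates with origin $p$ and $e_3=u/|u|$, a box
  $\CC=(-r,r)^2\times(-h,h)$, and a Lipschitz function
  $\zeta:(-r,r)^2\to(-h,h)$ such that
  \[
    D\cap\CC=\{x\in\CC:\ x_3<\zeta(x')\}.
  \]
  Then $\d D\cap\CC$ is the graph of $\zeta$. A \emph{Lipschitz
  domain} is a nonempty proper open subset of $\RRR^3$ that has compact
  boundary and is a Lipschitz hypograph near each boundary point.
\end{definition}

As in~\cite{GQ}, a domain need not be bounded or connected.

\begin{definition}[Lipschitz dissection, cf.~\cite{McLean}]\label{def:diss}
  Let $\om$ be a Lipschitz domain, and let
  $\d\om=\gm\cup\Pi\cup\gm_2$ be a disjoint union in which $\gm$ and
  $\gm_2$ are nonempty and relatively open, each with relative
  boundary $\Pi$. This is a \emph{Lipschitz dissection} if every
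  $p\in\Pi$ has a box $\CC$ as above and a Lipschitz function
  $\rho:(-r,r)\to\RRR$ such that $\gm$, $\Pi$ and $\gm_2$ meet $\CC$
  in the parts of the graph of $\zeta$ where $x_2<\rho(x_1)$,
  $x_2=\rho(x_1)$ and $x_2>\rho(x_1)$, respectively.
\end{definition}

\begin{assumption}\label{asm}
  The set $\om\subset\RRR^3$ is a Lipschitz domain, and
  $\gm\cup\Pi\cup\gm_2$ is a Lipschitz dissection of $\d\om$.
\end{assumption}

The piecewise $C^1$ dissections of~\cite{GQ} are the Lipschitz
dissections in which the curve $\Pi$ is, in addition, $C^1$ except at
finitely many points. So the following theorem contains
\cite[Theorem~2.3]{GQ}.

\begin{theorem}[Partial expansion]\label{thm:expand}
  Under Assumption~\ref{asm}, there is a Lipschitz domain $\om^e$ with
  \begin{equation}\label{eq:main}
    \om\cap\om^e=\emptyset,\qquad \d\om\cap\d\om^e=\gm\cup\Pi,
  \end{equation}
  for which $\tilde\om=\om\cup\gm\cup\om^e$ is a Lipschitz domain as
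  well.
\end{theorem}

\section{Applications}\label{sec:app}

In~\cite[Section~3]{GQ}, the partial expansion is applied to regular
decompositions and to Sch\"oberl projectors with partial boundary
conditions. We do not repeat those arguments. We only record two
further properties of our domains that are convenient in such
applications. Neither is needed in Section~\ref{sec:proof}.

\begin{remark}[Thickness]
  We construct $\om^e$ by letting $\gm$ flow for an arbitrary time
  $t>0$ along a bounded vector field; see~\eqref{eq:bulge}. Hence
  $\om^e$ can be placed within any given distance of $\gm$.
\end{remark}

\begin{remark}[Topology]
  Let $\Phi_s$ denote this flow. By Lemma~\ref{lem:flow}(a), for
  $s\ge0$ the map $\Phi_{-s}$ sends each of $\om$ and $\tilde\om$ into
  itself, and $\Phi_{-t}$ sends $\tilde\om$ into $\om$. So the
  inclusion $\om\subset\tilde\om$ is a homotopy equivalence. In
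  particular, $\tilde\om$ is contractible when $\om$ is, which is
  useful when one seeks vector potentials on $\tilde\om$.
\end{remark}

\section{Proof of Theorem~\ref{thm:expand}}\label{sec:proof}

We first recall a test for Lipschitz hypographs that is unaffected by
smooth changes of variables. We then choose a vector field, describe
$\om$ and $\gm$ in the coordinates given by its flow, and apply the
test there.

\begin{definition}[Outward vectors]\label{def:out}
  For an open set $D$ and a point $p$, let $T_p(D)$ be the set of
  vectors $u$ for which there is a $\delta\in(0,1)$ such that
  \[
    x-sw\in D\quad\text{whenever}\quad
    x\in\overline D,\ \ |x-p|<\delta,\ \ |w-u|<\delta,\ \ 0<s<\delta.
  \]
  We say that a Lipschitz function $\varphi$ \emph{increases along
  $u$} near $p$ if $\varphi(x-su)\le\varphi(x)-s$ for all $x$ near $p$
  and all small $s>0$.
\end{definition}

The set $T_p(D)$ depends only on the part of $D$ near $p$. If two
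functions increase along $u$, so do their maximum and minimum. The
following facts are standard (see~\cite{CG,Grisvard,HMT,Rockafellar}).

\begin{lemma}[Hypograph test]\label{lem:test}
  Let $D\subset\RRR^3$ be open.
  \begin{enumerate}
  \item[(a)] $T_p(D)$ is closed under sums and positive multiples.
  \item[(b)] If $X$ is a $C^1$ diffeomorphism near $z$ and $X(z)=p$,
    then its derivative $dX(z)$ maps $T_z(X^{-1}(D))$ onto $T_p(D)$.
  \item[(c)] If $D=\{\varphi<0\}$ near $p$, where $\varphi$ is
    Lipschitz and increases along $u$, then $u\in T_p(D)$.
  \item[(d)] If $p\in\d D$ and $u\in T_p(D)$, then $u\ne0$ and $D$ is
    a Lipschitz hypograph near $p$ in the direction $u$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) For multiples, rescale $s$. For a sum $u_0+u_1$, write
  $x-sw=(x-su_0)-s(w-u_0)$ and use the definition twice.

  (b) We have $X(y-sw)=X(y)-s\tilde w$, where
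  $\tilde w=\int_0^1dX(y-\theta sw)w\,d\theta$ tends to $dX(z)u$ as
  $(y,w,s)\to(z,u,0)$. So $dX(z)u\in T_p(D)$ implies
  $u\in T_z(X^{-1}(D))$. For the converse, use the local inverse of $X$.

  (c) Let $L$ be the Lipschitz constant of $\varphi$. If
  $x\in\overline D$ is near $p$, then $\varphi(x)\le0$, so
  $\varphi(x-sw)\le-s+Ls|w-u|<0$ for $w$ near $u$ and small $s>0$.

  (d) Since $p\notin D$, we have $u\ne0$, and we may assume $p=0$ and
  $u=e_3$. With $\delta$ as in Definition~\ref{def:out}, put
  $h=\delta/4$ and $r=\delta h/2$. For $x,z\in[-r,r]^2\times[-h,h]$,
  taking $s=x_3-z_3$ and $w=(x-z)/s$ shows that
  \begin{equation}\label{eq:cone}
    x\in\overline D\ \text{ and }\ |x'-z'|<\delta(x_3-z_3)
    \quad\Longrightarrow\quad z\in D.
  \end{equation}
  Since $0\in\overline D\setminus D$, the bottom face of the box lies
  in $D$ and its top face misses $\overline D$. Hence
  $\zeta(x')=\max\{x_3\in[-h,h]:(x',x_3)\in\overline D\}$ is defined and lies
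  in $(-h,h)$. Apply~\eqref{eq:cone} with $x=(x',\zeta(x'))$. It shows
  that $\zeta(z')\ge\zeta(x')-|x'-z'|/\delta$, so $\zeta$ is
  Lipschitz, and that the points of the box below the graph lie in $D$.
  The points above the graph are not in $D$, and since $D$ is open,
  neither are those on it.
\end{proof}

From now on Assumption~\ref{asm} holds. We need outward vectors that
also respect the curve $\Pi$. A \emph{limiting chord} at $p\in\d\om$
is a limit of unit vectors $(q-\tilde q)/|q-\tilde q|$ as distinct
points $q,\tilde q\in\Pi$ tend to $p$. A plane through the origin is
\emph{transversal} at $p$ if it contains no limiting chord
(cf.~\cite{Whitehead}). By compactness of the unit sphere, a plane
$\ker\ell$, with $\ell$ a linear functional, is transversal exactly
when, for some $c>0$,
\begin{equation}\label{eq:trans}
  |\ell(q-\tilde q)|\ge c\,|q-\tilde q|
  \qquad\text{for all $q,\tilde q\in\Pi$ near $p$.}
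\end{equation}
If $p\notin\Pi$, every plane is transversal, because $\Pi$ is closed.
If $p\in\Pi$, then near $p$ the set $\Pi$ is a simple open arc through
$p$, by Definition~\ref{def:diss}. In that case~\eqref{eq:trans} makes
$\ell$ injective, and hence strictly monotone, along this arc near $p$.

Call a vector \emph{admissible} at $p$ if it belongs to $T_p(\om)$ and
lies in a plane transversal at $p$.

\begin{lemma}[Convexity]\label{lem:convex}
  The admissible vectors at a point $p\in\d\om$ are closed under sums
  and positive multiples.
\end{lemma}

\begin{proof}
  Let $u_0,u_1\in T_p(\om)$ lie in transversal planes $\ker\ell_0$ and
  $\ker\ell_1$, respectively. By Lemma~\ref{lem:test}(a), we only have to
  find a transversal plane containing $u_0+u_1$. If $u_0$ and $u_1$ are
  parallel, or span a transversal plane, this is immediate.

  Otherwise $p\in\Pi$, and there is a limiting chord
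  $\tau=\alpha u_0+\beta u_1$. Choose the signs of $\ell_0$ and
  $\ell_1$ so that both are positive at $\tau$. Then
  \begin{equation}\label{eq:signs}
    \beta\,\ell_0(u_1)>0,\qquad \alpha\,\ell_1(u_0)>0.
  \end{equation}
  Both ends of a chord of $\Pi$ lie on $\d\om$, so neither $\tau$ nor
  $-\tau$ belongs to $T_p(\om)$. Hence $\alpha$ and $\beta$ have
  opposite signs, and by~\eqref{eq:signs} so do $\ell_0(u_1)$ and
  $\ell_1(u_0)$. Therefore
  \[
    \ell=|\ell_1(u_0)|\,\ell_0+|\ell_0(u_1)|\,\ell_1
  \]
  vanishes at $u_0+u_1$. The functionals $\ell_0$ and $\ell_1$ are
  monotone along $\Pi$ near $p$ in the same sense, because both are
  positive on the chords approximating $\tau$. So $\ell$
  inherits~\eqref{eq:trans} from them.
\end{proof}

We can now choose the vector field. For $p\in\Pi$, let $U_p$ be the
box of Definition~\ref{def:diss}. For $p\in\d\om\setminus\Pi$, let
$U_p$ be the box of Definition~\ref{def:lip} with $\Pi$ removed. The
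vertical unit vector $u_p$ of the box is admissible at every point of
$\d\om\cap U_p$. Indeed, it is outward by Lemma~\ref{lem:test}(c) with
$\varphi=x_3-\zeta(x')$. It lies in the plane $\{x_1=0\}$, which is
transversal because $\Pi\cap U_p$ is empty or a Lipschitz graph over
the $x_1$-axis. Since $\d\om$ is compact, there are finitely many
points $p_j$ and nonnegative functions $\psi_j\in C_c^\infty(U_{p_j})$
with $\sum_j\psi_j>0$ on $\d\om$. Set
\[
  v=\sum_j\psi_j\,u_{p_j}.
\]
By Lemma~\ref{lem:convex}, $v(p)$ is admissible at every $p\in\d\om$.
As $v$ is smooth and compactly supported, its flow $\Phi_s$ is defined
for all $s\in\RRR$ and consists of diffeomorphisms of $\RRR^3$.

\begin{lemma}[Flow coordinates]\label{lem:flow}
  Let $p\in\d\om$.
  \begin{enumerate}
  \item[(a)] $\Phi_s(p)\in\om$ for all $s<0$, and
    $\Phi_s(p)\notin\overline\om$ for all $s>0$.
  \item[(b)] There are an open rectangle $V\subset\RRR^2$ about the
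    origin, a smooth local diffeomorphism $X:V\times\RRR\to\RRR^3$ with
    \begin{equation}\label{eq:shift}
      X(0)=p,\qquad X(y+se_3)=\Phi_s(X(y)),
    \end{equation}
    and Lipschitz functions $\zeta$ and $\rho$ such that, with
    $f(y)=y_3-\zeta(y')$ and $g(y)=y_2-\rho(y_1)$,
    \begin{gather}
      X^{-1}(\om)=\{f<0\},\qquad X^{-1}(\d\om)=\{f=0\},\label{eq:f}\\
      X^{-1}(\gm)=\{f=0,\ g<0\}.\label{eq:g}
    \end{gather}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose a basis $a,b,v(p)$ of $\RRR^3$ such that $b$ and $v(p)$ span
  a plane transversal at $p$, and define
  \[
    X(y)=\Phi_{y_3}(p+y_1a+y_2b).
  \]
  Then~\eqref{eq:shift} holds, and $dX(0)$ has columns $a,b,v(p)$. So
  $X$ is a local diffeomorphism near $0$ and, by~\eqref{eq:shift}, on
  all of $V\times\RRR$ if $V$ is small. By Lemma~\ref{lem:test}(b)
  and~(d), $X^{-1}(\om)$ is a Lipschitz hypograph near $0$ in the
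  direction $e_3$. This gives $\zeta$, and proves~\eqref{eq:f} in a
  box $V\times(-h,h)$ containing the graph of $\zeta$.

  In particular, (a) holds for small $|s|$, at every boundary point.
  The times at which an orbit meets $\d\om$ thus form a closed discrete
  set. Between two consecutive such times, the orbit would pass from
  the exterior of $\om$ into $\om$ without meeting $\d\om$, which is
  impossible. So there is at most one such time. This proves~(a), and
  by~\eqref{eq:shift} it extends~\eqref{eq:f} to all of $V\times\RRR$.

  It remains to find $\rho$. If $p$ lies in $\gm$ or in $\gm_2$, shrink
  $V$ so that $V\subset(-1,1)^2$ and $X$ maps $\{f=0\}$ into that same
  set. Then take $\rho\equiv1$ or $\rho\equiv-1$, respectively.

  Let $p\in\Pi$. Near $0$, the set $X^{-1}(\Pi)$ is a simple open arc
  through $0$. The derivative $dX(0)$ maps $\{y_1=0\}$ onto a
  transversal plane, and
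  \[
    X(y)-X(z)=dX(0)(y-z)+o(|y-z|)\qquad\text{as }y,z\to0.
  \]
  Hence~\eqref{eq:trans} gives $|y_1-z_1|\ge c'|y-z|$, with $c'>0$,
  for $y,z$ on the arc near $0$. So $y_1$ is strictly monotone along
  the arc, and on it $y_2=\rho(y_1)$, where $\rho$ is Lipschitz on an
  interval about $0$ and $\rho(0)=0$. Take
  $V=(-r_1,r_1)\times(-r_2,r_2)$, with $r_2$ small and then $r_1$ so
  small that $|\rho|<r_2$ on $(-r_1,r_1)$. Then
  $X^{-1}(\Pi)=\{f=g=0\}$. The sets $\{f=0,\ g<0\}$ and
  $\{f=0,\ g>0\}$ are connected, so $X$ maps each of them into one of
  the disjoint relatively open sets $\gm$ and $\gm_2$. Both $\gm$ and
  $\gm_2$ occur, since $p$ lies in the closure of each. Replacing $b$
  by $-b$ if necessary, we obtain~\eqref{eq:g}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expand}]
  Fix any $t>0$ and set
  \begin{equation}\label{eq:bulge}
    \om^e=\{\Phi_s(q):\ q\in\gm,\ 0<s<t\}.
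  \end{equation}
  Its closure is the compact set
  $\{\Phi_s(q):q\in\gm\cup\Pi,\ 0\le s\le t\}$. By
  Lemma~\ref{lem:flow}(a), $\om^e$ misses $\overline\om$, while its
  closure meets $\d\om$ exactly in $\gm\cup\Pi$. This
  proves~\eqref{eq:main}.

  The images of the maps $X$ of Lemma~\ref{lem:flow} cover the compact
  set $K=\d\om\cup\overline{\om^e}$. For any one of these maps we have
  $X(y)=\Phi_{f(y)}(q)$, where $q=X(y',\zeta(y'))\in\d\om$. By
  Lemma~\ref{lem:flow}(a), this is the only way to write $X(y)$ as
  $\Phi_s(q)$ with $q\in\d\om$. Hence
  \begin{align*}
    X^{-1}(\om^e)&=\{0<f<t,\ g<0\},\\
    X^{-1}(\tilde\om)&=\{f<0\}\cup\{f<t,\ g<0\}.
  \end{align*}
  Off $K$, the sets $\om^e$ and $\tilde\om$ agree with $\emptyset$ and
  $\om$. So both are open, and their boundaries are compact subsets of
  $K$. They are nonempty, and they are proper because they miss $\gm_2$.

  Let $M$ be the Lipschitz constant of $\zeta$, and put
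  \[
    u_\pm=\bigl(0,\,1,\,\pm(M+1)\bigr).
  \]
  Then $f$ and $g$ increase along $u_+$, while $-f$ and $g$ increase
  along $u_-$. The open sets $\{f>0\}$ and $\{f<t\}$ cover
  $V\times\RRR$, and in them our two sets are described as follows.
  \[
    \begin{array}{c|c|c|c}
      \text{region}&\text{set}&\text{is given by}&\text{vector}\\
      \hline
      f>0& X^{-1}(\om^e)\text{ and }X^{-1}(\tilde\om)
         &\max(f-t,\,g)<0&u_+\\
      f<t& X^{-1}(\om^e)&\max(-f,\,g)<0&u_-\\
      f<t& X^{-1}(\tilde\om)&\min(f,\,g)<0&u_+
    \end{array}
  \]
  In each row, the function increases along the vector shown. By
  Lemma~\ref{lem:test}(c) and~(b), both $\om^e$ and $\tilde\om$
  therefore have an outward vector at each of their boundary points.
  By Lemma~\ref{lem:test}(d), both are Lipschitz domains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ}
J.~M. Ball and A.~Zarnescu,
\emph{Partial regularity and smooth topology-preserving approximations
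of rough domains},
Calc. Var. Partial Differential Equations \textbf{56} (2017);
arXiv:1312.5156.

\bibitem{CG}
M.-O. Czarnecki and A.~N. Gudovich,
\emph{Representations of epi-Lipschitzian sets}, arXiv:0903.0711.

\bibitem{GQ}
J.~Gopalakrishnan and W.~Qiu,
\emph{Partial expansion of a Lipschitz domain and some applications},
Front. Math. China \textbf{7} (2012), 249--272; arXiv:1201.0047.

\bibitem{Grisvard}
P.~Grisvard,
\emph{Elliptic Problems in Nonsmooth Domains}, Pitman, Boston, 1985.

\bibitem{HMT}
S.~Hofmann, M.~Mitrea, and M.~Taylor,
\emph{Geometric and transformational properties of Lipschitz domains,
Semmes--Kenig--Toro domains, and other classes of finite perimeter
domains},
J. Geom. Anal. \textbf{17} (2007), 593--647.

\bibitem{Licht}
M.~W. Licht,
\emph{Smoothed projections and mixed boundary conditions},
Math. Comp. \textbf{88} (2019), 607--635; arXiv:1710.06868.

\bibitem{McLean}
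W.~McLean,
\emph{Strongly Elliptic Systems and Boundary Integral Equations},
Cambridge University Press, Cambridge, 2000.

\bibitem{Rockafellar}
R.~T. Rockafellar,
\emph{Clarke's tangent cones and the boundaries of closed sets in
$\RRR^n$},
Nonlinear Anal. \textbf{3} (1979), 145--154.

\bibitem{Verchota}
G.~Verchota,
\emph{Layer potentials and regularity for the Dirichlet problem for
Laplace's equation in Lipschitz domains},
J. Funct. Anal. \textbf{59} (1984), 572--611.

\bibitem{Whitehead}
J.~H.~C. Whitehead,
\emph{Manifolds with transverse fields in Euclidean space},
Ann. of Math. (2) \textbf{73} (1961), 154--212.

\end{thebibliography}

\end{document}
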